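\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\cam}{\mathcal{M}}
\newcommand{\cav}{\mathcal{V}}
\newcommand{\call}{\mathcal{L}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Moduli Spaces of Sheaves on Curves in Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of semistable one-dimensional sheaves with
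given curve class and Euler characteristic on a complex flag variety $G/P$
is connected, for every polarization. More precisely, it is rationally chain
connected and simply connected, apart from one explicit series of cases in
which it is empty. The proof uses torsors under the additive group to compare
sheaves on multiple lines in $G/P$ with sheaves on a rational surface.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Any two curves in $\PP^n$ of the same degree and arithmetic genus can be
joined by a chain of flat families \cite{hthesis}. This theorem of Hartshorne
has two limitations: the chain passes through schemes with embedded or
isolated points, and the statement is already false for plane cubics in the
Grassmannian of lines in $\PP^3$ (see \cite{seong} and Example \ref{grass}).

The first limitation led to the question whether the Hilbert scheme $H_{d,g}$
of locally Cohen-Macaulay curves in $\PP^3$ is connected \cite{hsurvey}.
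Nollet \cite{nthree} proved connectedness for $d=3$, and Nollet and
Schlesinger \cite{ns} for $d=4$, by listing the irreducible components and
constructing specializations between them. Hartshorne, Lella and Schlesinger
\cite{hls} showed that all smooth connected curves lie in one connected
component. Two things make the problem hard: $H_{d,g}$ is not proper, and
multiple structures on lines are complicated even in degree four.

There are two standard proper moduli spaces of curves in a projective variety
$X$ in which no embedded points occur. One is the space of stable maps, which
Kim and Pandharipande \cite{kp} proved to be connected, in every genus and
class, when $X=G/P$ is a flag variety. The other is Simpson's space
$M_H(X,\beta,\chi)$ of Cohen-Macaulay sheaves of dimension one, with class
$\beta$ and Euler characteristic $\chi$, that are semistable for a
polarization $H$ \cite{simpson}. Here multiple structures are still present.
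On $\PP^2$ these spaces are irreducible \cite{lepotier}. On $\PP^3$, with
$\chi=1$, there are two irreducible components in degree three \cite{ft} and
three in degree four \cite{ccm}. Thus the analogue of Hartshorne's question
is the following.

\medskip
\noindent{\bf Question:} Is $M_H(X,\beta,\chi)$ connected for every flag
variety $X$ and all $H$, $\beta$ and $\chi$?
\medskip

We show that the answer is yes. By Theorem \ref{main}, {\it the space
$M_H(X,\beta,\chi)$ is rationally chain connected and simply connected
whenever it is not empty, and it is empty exactly when $\beta=m[L]$ for a
Schubert curve $L$ with $-K_X\cdot L=2$ and $m$ does not divide $\chi$.}
There is no restriction on the group, the Picard number or the degree, and
strictly semistable sheaves are allowed. In particular, any two integral
curves in $X$ with the same class and arithmetic genus can be joined by
families of Cohen-Macaulay sheaves, even when they lie in different connected
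components of the Hilbert scheme. The sheaves in these families need not be
structure sheaves, so the theorem does not decide the connectedness of
$H_{d,g}$ itself.

We do not classify components. The action of a Borel subgroup reduces the
problem to sheaves on multiple structures on the Schubert curves. These
sheaves need not be smoothable, and instead of deforming them we change the
ambient space. The key fact (Proposition \ref{torsor}) is that if $Y\to X$ is
a $\Ga$-torsor, then the moduli space of such sheaves on $Y$ maps bijectively
onto the fixed locus of a $\Ga$-action on the corresponding space for $X$.
Passing to such a fixed locus changes neither rational chain connectedness
nor the fundamental group (\S\ref{fixed}), so we may move both up and down
along torsors. A finite sequence of these moves leads from $G/P$ to a
rational surface (\S\ref{summary}), where sheaves are unobstructed and the
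result can be proved directly (\S\ref{surface}).

The use of unipotent fixed loci to study connectedness and fundamental groups
goes back to Fogarty \cite{fogarty} and Horrocks \cite{horrocks}. Beauville
\cite{beauville} used the action of the generalized Jacobian of a singular
rational curve to detect the sheaves that come from partial normalizations,
and Proposition \ref{torsor} extends that idea to multiple curves. For
$X=\PP^3$ our reduction is Hitchin's quotient of the complement of a line by
a translation \cite{hitchin}.

\medskip
\noindent{\bf Notation and conventions}\newline
We work over $\C$ with separated schemes of finite type. Moduli spaces and
fixed loci have the reduced structure unless we say otherwise, and
fundamental groups are taken in the classical topology. A projective scheme
is {\it rationally chain connected} if any two distinct points lie on a
connected union of rational curves. The total space of a vector bundle $\cav$
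is $\Tot\cav$.

For a pure sheaf $F$ of dimension one with proper support, $[F]$ denotes its
cycle, and its slope is $\mu(F)=\chi(F)/(H\cdot[F])$. We use Simpson's theorem
\cite[Theorem 1.21]{simpson}: for a projective morphism with a relatively
ample line bundle, the semistable sheaves on the fibres with given Hilbert
polynomial have a moduli space projective over the base. It is a good
quotient of an open subscheme of a Quot scheme, and its points are the
S-equivalence classes.

\section{Fixed points of the additive group}\label{fixed}

In this section we isolate the property that will be carried from one moduli
space to another.

\begin{defn}
A reduced projective scheme is {\it good} if it is nonempty, rationally chain
connected and simply connected. We write $M\sim M'$ if $M$ is empty exactly
when $M'$ is, and $M$ is good exactly when $M'$ is.
\end{defn}

A bijective morphism $M\to M'$ of reduced projective schemes is a
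homeomorphism and maps each integral curve birationally onto its image. Hence
$M\sim M'$ in this case.

\begin{lemma}\label{unipotent}
If a unipotent group $U$ acts on a reduced projective scheme $M$, then
$M\sim M^U$.
\end{lemma}

\begin{proof}
By induction on $\dim U$ we may assume $U=\Ga$. A nontrivial orbit is a copy
of $\A^1$, and its closure contains one further point, which is fixed. Thus
$M$ is empty if and only if $M^U$ is, and $M$ is rationally chain connected if
$M^U$ is.

Conversely, let $C\subset M$ be a connected union of rational curves through
two fixed points. The limit $C_\infty$ of the cycles $t\cdot C$ as
$t\to\infty$ is invariant and connected, contains the two points, and has
rational components \cite[II.2]{kollar}. Each component is invariant, so
distinct components meet only in fixed points. A component which is not
pointwise fixed has just one fixed point, and deleting its open orbit does not
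disconnect the curve. Therefore $C_\infty\cap M^U$ is a connected union of
rational curves through the two points.

It remains to compare fundamental groups. By noetherian induction it is enough
to find, when $M\neq M^U$, a closed invariant subset
$M^U\subset M'\subsetneq M$ whose inclusion is bijective on $\pi_0$ and
$\pi_1$. By Rosenlicht's theorem on generic quotients there is an irreducible
invariant open subset $\Omega\cong V\times\Ga$ of $M$. After shrinking $V$,
its inclusion extends to $V\times\PP^1\to M$, and this family embeds $V$ as a
locally closed subset of the coarse moduli space of genus zero stable maps to
$M$, which is projective \cite{fp}. Let $\overline V$ be the closure of $V$,
let $\mathcal U$ be its inverse image in the coarse space of one-pointed stable
maps, and let $e:\mathcal U\to M$ be evaluation. Each fibre of
$\mathcal U\to\overline V$ is the quotient of a tree of rational curves by a
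finite group, hence is connected and simply connected.

Set $M'=M\setminus\Omega$ and $\mathcal U'=e^{-1}(M')$. If the limit of the
stable maps given by a sequence $v_n\in V$ passes through a point
$(v,t)\in\Omega$, then $v_n\to v$. So the fibres over $\overline V\setminus V$
lie in $\mathcal U'$, and $e$ maps $\mathcal U\setminus\mathcal U'$
bijectively onto $\Omega$. A fibre of $\mathcal U'\to\overline V$ is therefore
a point or a whole fibre of $\mathcal U$. A surjective morphism of projective
schemes with connected and simply connected fibres is bijective on $\pi_0$ and
$\pi_1$ \cite{smale}, so the same holds for
$\mathcal U'\subset\mathcal U$. Since $M$ is obtained by attaching
$\mathcal U$ to $M'$ along $\mathcal U'$, van Kampen's theorem finishes the
proof.
\end{proof}

\section{Sheaves on multiple lines}\label{stars}

Throughout this section and the next we fix an integer $\chi$ and positive
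integers $m_1,\dots,m_r$ and $h_1,\dots,h_r$. Let
$\Gamma=L_1\cup\dots\cup L_r$ be the union of the coordinate axes through the
origin in $(\PP^1)^r$. It is a seminormal curve with
$H^1(\coo_\Gamma)=0$.

\begin{defn}
A {\it star} in a scheme $X$ is an injective morphism $\nu:\Gamma\to X$ whose
restriction to each $L_i$ is a closed immersion. We identify $L_i$ with its
image and set $\gamma=\sum m_iL_i$. A pure sheaf $F$ with cycle $\sum n_iL_i$
has slope $\chi(F)/\sum n_ih_i$. We denote by $\cam(X)$ the moduli space of
semistable sheaves on $X$ with cycle $\gamma$ and Euler characteristic $\chi$.
\end{defn}

To construct $\cam(X)$, let $W\subset X$ be defined by the $m$-th power of the
ideal of $\nu(\Gamma)$, where $m=\max m_i$. A pure sheaf with cycle $\gamma$ is
an $\coo_W$-module, because this holds at the generic points. The proper curve
$W$ has line bundles of every multidegree. One of multidegree $(h_i)$ is
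ample, and twisting by the others shows that the cycle is locally constant in
flat families. So $\cam(X)$ is a union of connected components of a Simpson
space of $W$. It is projective and depends only on $W$.

The group $\Pic^0(W)$ acts on $\cam(X)$ by tensor product. The kernel of the
pullback from $\Pic^0$ of a proper curve to $\Pic^0$ of the seminormalization
of its reduction is unipotent \cite[9.2]{blr}. Here the seminormalization is
$\Gamma$, so $\Pic^0(W)$ is the vector group with Lie algebra $H^1(\coo_W)$.

We call a morphism of schemes with stars {\it compatible} if it commutes with
the maps from $\Gamma$.

\begin{prop}\label{torsor}
Let $p:Y\to X$ be a compatible $\Ga$-torsor. Let $\xi\in H^1(\coo_W)$ be the
class of its restriction to $W$, and let $\{\call_t\}\subset\Pic^0(W)$ be the
one-parameter subgroup with tangent vector $\xi$. Then $p_*$ induces a
bijective morphism from $\cam(Y)$ onto the fixed locus of this subgroup in
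$\cam(X)$. In particular $\cam(Y)\sim\cam(X)$.
\end{prop}

\begin{proof}
Represent $\xi$ by a cocycle $\xi_{\alpha\beta}$. To write an $\coo_W$-module
$F$ as $p_*\widetilde F$ is to give local endomorphisms $\theta_\alpha$ of $F$
such that
\begin{equation}\label{lift}
\theta_\alpha-\theta_\beta=\xi_{\alpha\beta}\cdot 1_F .
\end{equation}
We call $\theta$ a {\it lift} of $F$. The subsheaves of $\widetilde F$
correspond to the $\theta$-invariant subsheaves of $F$. A lift exists if and
only if the image of $\xi$ in
$H^1(\mathcal End\,F)\subset\Ext^1_W(F,F)$ is zero, and this image is the
Kodaira-Spencer class of the family $F\otimes\call_t$.

\smallskip\noindent{\bf Step 1:} {\it If a semistable sheaf $F$ has a lift,
then its S-equivalence class is fixed. If the class is fixed, then every stable
factor of $F$ has a lift.}

If $F$ has a lift, so does each $F\otimes\call_t$. The orbit map from $\Ga$ to
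the moduli scheme then has zero differential everywhere, so it is constant. If
the class of $F$ is fixed, then $\Ga$ permutes the finitely many isomorphism
classes of its stable factors, and so fixes each of them. At a stable sheaf $E$
the tangent space of the (possibly nonreduced) moduli scheme is
$\Ext^1_W(E,E)$ \cite[4.5.2]{hl}. Hence the Kodaira-Spencer class of each
stable factor vanishes.

\smallskip\noindent{\bf Step 2:} {\it If $\widetilde F$ is supported on the
star and is semistable (resp.\ stable), then so is $F=p_*\widetilde F$.}

The functor $p_*$ preserves purity and slopes. For any subsheaf $F'\subset F$,
the maps $F'\to F/F'$ induced by the $\theta_\alpha$ glue, by (\ref{lift}). If
$F'$ is the maximal destabilizing subsheaf, then $\Hom(F',F/F')=0$. So $F'$ is
$\theta$-invariant, and semistability of $\widetilde F$ gives $F'=F$.

Now suppose that $\widetilde F$ is stable, and let $E\subset F$ be a stable
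subsheaf of the same slope. By Step 1 it has a lift $\theta'$. The rule
$\phi\mapsto\theta_\alpha\phi-\phi\theta'_\alpha$ does not depend on $\alpha$,
so it defines an endomorphism of the nonzero finite-dimensional space
$\Hom(E,F)$. An eigenvector $\phi$ is injective, because $E$ is stable and $F$
is semistable of the same slope, and its image is $\theta$-invariant. Hence
$\phi(E)=F$, and $F$ is stable.

\smallskip\noindent{\bf Step 3:} {\it If a stable sheaf $E$ has a lift, then it
has exactly one lift supported on the star of $Y$.}

Since $E$ is simple, two lifts differ by a constant, that is, by a translation
of $Y$. A lift $\widetilde E$ is pure and indecomposable, so its support is
connected. Each irreducible component of the support is a complete curve in
some $p^{-1}(L_i)\cong L_i\times\A^1$, hence is a translate of $L_i$. Distinct
translates of the star are disjoint, because $p$ is injective on it. So the
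support lies in exactly one translate.

\smallskip
By Steps 1 and 2, $p_*$ gives a morphism from $\cam(Y)$ to the fixed locus.
Representing points by polystable sheaves, we see that it is surjective by
Steps 1 and 3, and injective by Steps 2 and 3. The last assertion follows from
Lemma \ref{unipotent}.
\end{proof}

A torsor under a unipotent group is a tower of $\Ga$-torsors, so
$\cam(Y)\sim\cam(X)$ holds for compatible torsors under any unipotent group.
We next treat torsors under vector bundles. In the total space of a vector
bundle, the star is always taken in the zero section.

\begin{prop}\label{linear}
Let $Z$ be a scheme whose star is a closed immersion, and let $\cav$ be a
globally generated vector bundle on $Z$.
\begin{enumerate}
\item If $Y\to Z$ is a compatible torsor under $\cav$, then
$\cam(Y)\sim\cam(\Tot\cav)$.
\item $\cam(\Tot\cav)\sim\cam(\Tot\det\cav)$.
\end{enumerate}
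\end{prop}

\begin{proof}
Restricting everything to $W\subset Z$ does not change the moduli spaces, so we
may assume that $Z=W$ is a curve. Let $\mathcal I$ be the ideal of $\Gamma$.

(1) The star trivializes the torsor $Y$ over $\Gamma$. A torsor with such a
trivialization is classified by an element of $H^1(\mathcal I\cav)$. Choose a
surjection $\coo^{\oplus n}\to\cav$. Since $Z$ has dimension one, the map
$H^1(\mathcal I^{\oplus n})\to H^1(\mathcal I\cav)$ is onto. Thus $Y$ is induced
from a $\Ga^n$-torsor $Z'\to Z$ trivialized over $\Gamma$, and this
trivialization is a star in $Z'$. The resulting map $Z'\to Y$ is a section of
$Y\times_ZZ'\to Z'$ containing the star. It gives a compatible isomorphism
$$Y\times_ZZ'\cong\Tot\cav\times_ZZ'.$$
This scheme is a $\Ga^n$-torsor over both $Y$ and $\Tot\cav$, and we apply
Proposition \ref{torsor} to each projection.

(2) Let $n$ be the rank of $\cav$, possibly zero. Then $n$ general sections of
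$\cav\oplus\coo$ are independent at every point of the curve $Z$, and the
quotient is $\det\cav$. So $\Tot(\cav\oplus\coo)$ is a $\Ga$-torsor over
$\Tot\cav$ and a $\Ga^n$-torsor over $\Tot\det\cav$.
\end{proof}

\section{Sheaves on a rational surface}\label{surface}

We now construct the surface to which every flag variety will be reduced. Fix
integers $a_1,\dots,a_r\geq0$, an integer $e>\max a_i$ and distinct constants
$c_1,\dots,c_r$. Let $S$ be the union of the affine planes
$$S_0=\Spec\C[x,z],\qquad S_i=\Spec\C[1/x,z_i],\quad
z_i=\frac{z-c_ix^e}{x^{a_i}}\quad(1\leq i\leq r),$$
glued along their common open subset $x\neq0,\infty$. Let $D_i\subset S_i$ be
the affine line $1/x=0$, and set $D=\sum D_i$ and $H=\sum h_iD_i$. The closures
$L_i$ of the curves $z=c_ix^e$ are sections of $x:S\to\PP^1$ meeting only at
the origin. They form a star, and $H\cdot L_i=h_i$.

To compactify $S$, start from the Hirzebruch surface
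$\mathbb F_e\supset S_0$. For each $i$, blow up $e-a_i$ times in succession the
point of $L_i$ over $x=\infty$. Then $S$ is an open subset of the resulting
rational surface $\overline S$, and $D_i$ is open in the last exceptional curve
on $L_i$. We have $L_i^2=a_i$ and $L_i\cdot L_j=e$ for $i\neq j$. The form
$dx\wedge dz$ shows that
\begin{equation}\label{canonical}
K_S=-\sum(a_i+2)D_i .
\end{equation}
Since $S\setminus D$ and the $D_i$ are affine, every complete curve in $S$ has
positive intersection with $D$ and with $H$.

\begin{prop}\label{model}
If $r=1$ and $a_1=0$, then $\cam(S)$ is a point when $m_1$ divides $\chi$ and is
empty otherwise. In all other cases $\cam(S)$ is good.
\end{prop}

\begin{proof}
In the first case $S\cong\PP^1\times\A^1$, and the second coordinate acts on a
stable sheaf as a scalar. So the stable sheaves supported on $L_1$ are the line
bundles on $L_1$, and the claim follows. From now on we exclude this case, so
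that $\gamma^2>0$. Set $d=\sum m_i=D\cdot\gamma$.

\smallskip\noindent{\bf Step 1:} {\it The family of supports.}

The curves $z=c_ix^e+q(x)$ with $\deg q\leq a_i$ close up to members of $|L_i|$
that lie in $S$ and have no common point. Hence $|\gamma|$ is base point free on
$\overline S$, and its general member is smooth and connected. Let $g$ be its
genus. By Riemann-Roch and (\ref{canonical}),
\begin{equation}\label{dim}
\dim|\gamma|\geq g-1+2d .
\end{equation}
Let $A\subset|\gamma|$ be the open set of members contained in $S$. A member
$C\in A$ is finite over $\PP^1$ with $C\cdot D_i=m_i$. So its equation in $S_0$
can be taken monic of degree $d$ in $z$, and $z/x^e\to c_i$ for $m_i$ of the
roots as $x\to\infty$. If $x$ and $z$ have weights $1$ and $e$, the equation is
therefore
$$\prod_i(z-c_ix^e)^{m_i}+\text{terms of lower weight}.$$
Thus the action $t\cdot(x,z)=(tx,t^ez)$ of $\Gm$ induces an action on $A$ that
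extends to a morphism $\A^1\times A\to A$ sending $0\times A$ to $\gamma$.

\smallskip\noindent{\bf Step 2:} {\it A normal moduli space over $A$.}

Let $F$ be a semistable sheaf with proper support in $S$. If a map
$F\to F(-D)$ had nonzero image $E$, then $E(D)\subset F$ would have slope
$\mu(E(D))>\mu(E)\geq\mu(F)$. So $\Hom(F,F(-D))=0$. By (\ref{canonical}), both
$F(K_S)$ and $F(K_S+D)$ embed in $F(-D)$, and Serre duality on $\overline S$
gives
\begin{equation}\label{ext}
\Ext^2(F,F)=\Ext^2(F,F(-D))=0 .
\end{equation}

A pure one-dimensional sheaf on a smooth surface has a locally free resolution
of length one. The determinant defines the divisor $[F]$, annihilates $F$ and
commutes with base change. For $n\gg0$, let $Q$ be the open subscheme of the
Quot scheme of $\overline S$ parametrizing semistable sheaves $F$ with
$[F]\in A$ and $\chi(F)=\chi$, together with a basis of $H^0(F(nH))$ up to a
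scalar. By (\ref{ext}), $Q$ is smooth, and its tangent space at $F$ maps onto
$\Ext^1(F,F)$.

The divisor $H$ is relatively ample on the universal curve over $A$. The map
$F\mapsto([F],F)$ embeds $Q$ as a closed invariant subscheme of Simpson's
parameter scheme for this family. So the quotient $M$ of $Q$ is normal and
projective over $A$. It inherits the action of $\Gm$, and its fibre $M_\gamma$
maps bijectively to $\cam(S)$. It suffices to prove that $M_\gamma$ is good.

\smallskip\noindent{\bf Step 3:} {\it $M$ is irreducible and unirational.}

For $b\in\PP^1$, the fibre $D_b$ of $x$ is a disjoint union of affine lines
linearly equivalent to $D$. Restriction gives a morphism from $Q$ to the smooth
stack of sheaves of length $d$ on $D_b$. This morphism is smooth, because
$$\Ext^1(F,F)\longrightarrow\Ext^1(F,F|_{D_b})
=\Ext^1_{D_b}(F|_{D_b},F|_{D_b})$$
is onto by (\ref{ext}). A sheaf of finite length on $\A^1$ is a square matrix up
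to conjugation, and the matrices with no cyclic vector form a closed set of
codimension at least three. So for each $b$, the points of $Q$ where
$F|_{D_b}$ is not locally cyclic have codimension at least three.

Letting $b$ vary and using Nakayama's lemma, we find that $F$ is locally cyclic
on a dense open subset of $Q$. Such an $F$ is a line bundle on the divisor
$[F]$, and a line bundle on a curve extends along every deformation of the
curve. Hence the line bundles on smooth members of $A$ are dense in $M$. They
are all stable and form an irreducible family, so $M$ is irreducible and maps
onto $A$.

Choose integers $s,k$ with $g\leq s<g+d$ and $s-kd=g-1+\chi$. The tuples
$(C,p_1,\dots,p_s)$, with $C\in A$ smooth and $p_j\in C$, form an irreducible
variety. By (\ref{dim}), general points $p_j\in C$ impose independent conditions
on $|\gamma|$, so this variety is birational to a projective bundle over
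$\overline S^{\,s}$. As $s\geq g$, it dominates $M$ through
$\coo_C(\sum p_j-kD)$.

\smallskip\noindent{\bf Step 4:} {\it The fibre $M_\gamma$ is good.}

Let $\widetilde M\to M$ be a projective equivariant resolution of
singularities. By Step 1 and properness, $\lim_{t\to0}t\cdot u$ exists and lies
in $\widetilde M_\gamma$ for every $u\in\widetilde M$. The dense stratum
$\Omega$ of the Bia\l ynicki-Birula decomposition \cite{bb} is an affine space
bundle over a component $\Sigma\subset\widetilde M_\gamma$ of the fixed locus.
The variety $\Sigma$ is smooth, projective and unirational. Hence it is
rationally chain connected, and it is simply connected by \cite{serre}.

It follows that $\Omega$, and therefore $\widetilde M$, is simply connected. A
loop in $\widetilde M_\gamma$ bounds a disc in $\widetilde M$. Acting by a small
$t$ moves the disc into a neighborhood that retracts onto
$\widetilde M_\gamma$, while the loop stays in $\widetilde M_\gamma$. So every
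loop in $\widetilde M_\gamma$ is contractible there.

Given $u\in\widetilde M_\gamma$, choose a smooth pointed curve $(R,0)$ and a
morphism $\rho:R\to\widetilde M$ with $\rho(0)=u$ and
$\rho(R\setminus0)\subset\Omega$. The map $(t,v)\mapsto t\cdot\rho(v)$ is a
morphism on $\A^1\times R$ away from $(0,0)$, and its composite to $A$ is a
morphism everywhere. By properness it is resolved by blowing up points over
$(0,0)$. The fibre over $(0,0)$ is then a point or a connected union of rational
curves, and it maps into $\widetilde M_\gamma$. It meets the strict transform of
$\A^1\times0$, which maps into the closure of the orbit of $u$, and that of
$0\times R$, which maps into $\Sigma$. So $u$ is joined to $\Sigma$ by rational
curves in $\widetilde M_\gamma$, and $\widetilde M_\gamma$ is good.

Since $M$ is normal, the surjection $\widetilde M_\gamma\to M_\gamma$ has
connected fibres, so it is surjective on fundamental groups. Thus $M_\gamma$ is
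good as well.
\end{proof}

The surface $S$ is related to a line bundle on $(\PP^1)^r$ as follows. Let
$Z\subset(\PP^1)^r$ be the open set where at most one of the coordinates
$x_1,\dots,x_r$ is infinite. It contains $\Gamma$.

\begin{lemma}\label{toric}
$\cam(\Tot\coo_Z(a_1,\dots,a_r))\sim\cam(S)$.
\end{lemma}

\begin{proof}
The sum $x=x_1+\dots+x_r$ is a morphism $Z\to\PP^1$. Cover $Z$ by
$$Z_0=\A^r,\qquad Z_i=\{x\neq0,\ x_j\neq\infty\text{ for }j\neq i\}
=\Spec\C[1/x,\ x_j\ (j\neq i)].$$
Glue $Z_0\times\Spec\C[z]$ and the $Z_i\times\Spec\C[z_i]$ to a scheme $E\to Z$,
using the formulas $z_i=(z-c_ix^e)/x^{a_i}$ that define $S$. The curves
$z=c_ix_i^e$ over the axes agree at the origin, so they form a star in $E$.

The local sections of $\coo_Z(a_1,\dots,a_r)$ are the rational functions $\phi$
that are regular except for poles of order at most $a_i$ along $x_i=\infty$.
They act by $z\mapsto z+\phi$ and make $E\to Z$ a torsor. On the other hand, the
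group $\{(t_j)\in\Ga^r:\sum t_j=0\}$ acts on $E$ by translating the $x_j$, and
in each chart the quotient is the corresponding chart of $S$. So $E\to S$ is a
compatible $\Ga^{r-1}$-torsor. Now apply Propositions \ref{torsor} and
\ref{linear}.
\end{proof}

\section{The moduli spaces $M_H(X,\beta,\chi)$}\label{summary}

Let $X=G/P$, where $G$ is semisimple and $P$ contains a Borel subgroup $B$ with
maximal torus $T$, and let $o\in X$ be the base point. Each simple root
$\alpha_i$ that is not a root of the Levi subgroup of $P$ gives a
{\it Schubert curve}
$$L_i=U_{-\alpha_i}\,o\ \cup\ \{s_io\}\cong\PP^1,$$
where $U_{-\alpha_i}$ is the root subgroup and $s_i$ the simple reflection.
These curves meet only at $o$, with independent tangent directions. They are the
closures of the one-dimensional Bruhat cells. Their classes form a basis of
$H_2(X,\mathbb Z)$, and the effective classes are their nonnegative
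combinations.

\begin{thm}\label{main}
Let $X$ be a flag variety, $H$ an ample divisor, $\beta\neq0$ an effective curve
class and $\chi$ an integer.
\begin{enumerate}
\item If $\beta=m[L]$ for a Schubert curve $L$ with $-K_X\cdot L=2$, and $m$
does not divide $\chi$, then $M_H(X,\beta,\chi)$ is empty.
\item In every other case $M_H(X,\beta,\chi)$ is nonempty, rationally chain
connected and simply connected.
\end{enumerate}
\end{thm}

\begin{proof}
Number the simple roots so that $\beta=\sum_{i=1}^rm_i[L_i]$ with all $m_i>0$.
Then $L_1\cup\dots\cup L_r$ is a copy of $\Gamma$, which we take as the star of
$X$. Set $h_i=H\cdot L_i$ and $a_i=-K_X\cdot L_i-2$. The integer $a_i$ is the
degree of the normal bundle of $L_i$, so $a_i\geq0$ because $T_X$ is globally
generated. By Proposition \ref{model} and Lemma \ref{toric}, it is enough to show
that
$$M_H(X,\beta,\chi)\sim\cam(\Tot\coo_Z(a_1,\dots,a_r)).$$

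\smallskip\noindent{\bf Step 1:} {\it Reduction to the Schubert curves.}

The unipotent radical $B_u$ of $B$ acts on $M_H(X,\beta,\chi)$ and on $\cam(X)$.
Its orbits on $X$ are the Bruhat cells, so $\gamma=\sum m_iL_i$ is the only
invariant effective cycle of class $\beta$. Hence the injective morphism
$\cam(X)\to M_H(X,\beta,\chi)$ is bijective on fixed loci, and Lemma
\ref{unipotent} gives
$$M_H(X,\beta,\chi)\sim\cam(X).$$

\smallskip\noindent{\bf Step 2:} {\it Reduction to a line bundle on a complete
flag variety.}

Choose a one-parameter subgroup $\lambda$ of $T$ that pairs to zero with
$\alpha_1,\dots,\alpha_r$ and negatively with the other simple roots. Its
weights on $T_oX$ are nonnegative. The fixed component $Y$ through $o$ is the
complete flag variety of the Levi subgroup with simple roots
$\alpha_1,\dots,\alpha_r$, and its Schubert curves are $L_1,\dots,L_r$. The
normal bundle $N$ of $Y$ is a sum $N_1\oplus\dots\oplus N_k$, where $\lambda$
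acts on $N_j$ with weight $j$. Each $N_j$ is a quotient of $T_X|_Y$, hence is
globally generated.

By \cite[Theorem 4.1]{bb}, the attracting set $X^+$ of $Y$ is open in $X$ and is
equivariantly isomorphic to $\Tot N$ locally over $Y$. So $X^+$ is the spectrum
of a graded $\coo_Y$-algebra that is locally a polynomial ring on generators of
positive degree. Let $Y_j$ be the spectrum of the subalgebra generated in
degrees at most $j$, so that $Y_0=Y$ and $Y_k=X^+$. On overlaps, a generator of
degree $j$ changes into a linear combination of such generators plus a
polynomial in those of lower degree. Thus $Y_j\to Y_{j-1}$ is a torsor under the
pullback of $N_j$. Put
$$X_j=Y_j\times_Y\Tot(N_{j+1}\oplus\dots\oplus N_k),$$
with the star lying in the fixed section $Y$. Then $X_j$ is a torsor under $N_j$
over $Y_{j-1}\times_Y\Tot(N_{j+1}\oplus\dots\oplus N_k)$, and the total space of
$N_j$ over the same base is $X_{j-1}$. Proposition \ref{linear} gives
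$$\cam(X)=\cam(X_k)\sim\dots\sim\cam(X_0)=\cam(\Tot N)\sim\cam(\Tot\det N).$$
Since $-K_Y\cdot L_i=2$, the line bundle $\det N$ has degree $a_i$ on $L_i$.

\smallskip\noindent{\bf Step 3:} {\it Reduction to a product of lines.}

Let $U$ be the unipotent subgroup of the Levi subgroup generated by its negative
roots, and let $U'$ be the kernel of the projection
$U\to\prod_iU_{-\alpha_i}=\Ga^r$. The $U$-orbits of codimension at most one form
an open neighborhood
$$Y^\circ=Uo\ \cup\ Us_1o\ \cup\dots\cup\ Us_ro$$
of $\Gamma$ in $Y$. The stabilizer of $o$ in $U$ is trivial, and that of $s_io$
is $U_{-\alpha_i}$.

Map $Y$ to the projective space of the $i$-th fundamental representation, and
project to the two weight spaces of weights $\omega_i$ and $\omega_i-\alpha_i$.
This gives a rational map $x_i:Y\dashrightarrow\PP^1$. It is equivariant for
$U$, which acts on $\PP^1$ by translations through $U_{-\alpha_i}$. It is
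defined at $o$ and at each $s_jo$, with $x_i(s_io)=\infty$ and value zero at the
others. So we obtain an equivariant morphism
$$\pi=(x_1,\dots,x_r):Y^\circ\longrightarrow Z$$
that maps each $L_i$ isomorphically onto the $i$-th axis.

On the open orbit $\pi$ is the projection $U\to U/U'$. On $Us_io$ it is the
projection $U/U_{-\alpha_i}\to U/U'U_{-\alpha_i}$ onto the divisor $x_i=\infty$.
The $i$-th axis is transverse to this divisor, so $\pi$ is smooth and
surjective. The normal subgroup $U'$ meets each $U_{-\alpha_i}$ trivially, so it
acts simply transitively on every fibre. Therefore $\pi$ is a $U'$-torsor.

Finally, $\det N$ is the line bundle of weight $\sum a_i\omega_i$, so its
restriction to $Y^\circ$ is $\pi^*\coo_Z(a_1,\dots,a_r)$. Its total space over
$Y^\circ$ is thus a compatible $U'$-torsor over $\Tot\coo_Z(a_1,\dots,a_r)$, and
Proposition \ref{torsor} completes the proof.
\end{proof}

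\begin{corollary}\label{curves}
Let $C$ and $C'$ be locally Cohen-Macaulay curves in a flag variety $X$, with the
same class and arithmetic genus, whose structure sheaves are $H$-semistable (for
example, integral curves with arbitrary singularities). Then $\coo_C$ and
$\coo_{C'}$ are members of one flat family of semistable Cohen-Macaulay sheaves
over a connected base.
\end{corollary}

\begin{proof}
The space $M_H(X,\beta,\chi)$ is a good quotient of Simpson's parameter scheme by
a connected group. Since the quotient is connected, so is the parameter scheme.
\end{proof}

\begin{example}\label{grass}
The corollary fails if sheaves are replaced by subschemes, even when embedded
points are allowed. Let $X\subset\PP^5$ be the Grassmannian of lines in $\PP^3$.
A subscheme with Hilbert polynomial $3n$ is a plane cubic, and its plane lies in
the quadric $X$. The planes in $X$ form two disjoint families, so the Hilbert
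scheme has two connected components. By Corollary \ref{curves}, cubics from the
two families are nevertheless joined through semistable sheaves.
\end{example}

\begin{example}
For $X=\PP^3$, the variety $X^+$ is the complement of a line, and the reduction
amounts to the single $\Ga$-torsor
$\Tot\coo_{\PP^1}(1)^{\oplus2}\to\Tot\coo_{\PP^1}(2)$.

For $X=(\PP^1)^3$, $\beta=(1,1,1)$, $\chi=1$ and $h_i=1$, the star in $S$ (with
$e=1$) consists of three concurrent lines in a plane. It has arithmetic genus
one, and $\cam(S)$ is a copy of it. Its Jacobian $\Ga$ fixes only the triple
point. This point corresponds to the structure sheaf of the three axes in $X$,
which is the only point of $\cam(X)$.
\end{example}

\begin{thebibliography}{CCM}

\bibitem[Be]{beauville} A. Beauville, {\it Counting rational curves on K3
surfaces}, Duke Math. J. {\bf 97} (1999).

\bibitem[BB]{bb} A. Bia\l ynicki-Birula, {\it Some theorems on actions of
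algebraic groups}, Ann. of Math. {\bf 98} (1973).

\bibitem[BLR]{blr} S. Bosch, W. L\"utkebohmert and M. Raynaud, {\it N\'eron
Models}, Springer, 1990.

\bibitem[CCM]{ccm} J. Choi, K. Chung and M. Maican, {\it Moduli of sheaves
supported on quartic space curves}, Michigan Math. J. {\bf 65} (2016).

\bibitem[Fo]{fogarty} J. Fogarty, {\it Algebraic families on an algebraic
surface}, Amer. J. Math. {\bf 90} (1968).

\bibitem[FT]{ft} H. G. Freiermuth and G. Trautmann, {\it On the moduli scheme of
stable sheaves supported on cubic space curves}, Amer. J. Math. {\bf 126} (2004).

\bibitem[FP]{fp} W. Fulton and R. Pandharipande, {\it Notes on stable maps and
quantum cohomology}, Proc. Sympos. Pure Math. {\bf 62}, Part 2, 1997.

\bibitem[Ha1]{hthesis} R. Hartshorne, {\it Connectedness of the Hilbert scheme},
Publ. Math. IHES {\bf 29} (1966).

\bibitem[Ha2]{hsurvey} R. Hartshorne, {\it Questions of connectedness of the
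Hilbert scheme of curves in $\PP^3$}, arXiv:math/0104265.

\bibitem[HLS]{hls} R. Hartshorne, P. Lella and E. Schlesinger, {\it Smooth curves
specialize to extremal curves}, Math. Ann. {\bf 361} (2015).

\bibitem[Hi]{hitchin} N. Hitchin, {\it Monopoles and geodesics}, Comm. Math.
Phys. {\bf 83} (1982).

\bibitem[Ho]{horrocks} G. Horrocks, {\it Fixed point schemes of additive group
actions}, Topology {\bf 8} (1969).

\bibitem[HL]{hl} D. Huybrechts and M. Lehn, {\it The Geometry of Moduli Spaces of
Sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[KP]{kp} B. Kim and R. Pandharipande, {\it The connectedness of the
moduli space of maps to homogeneous spaces}, in Symplectic Geometry and Mirror
Symmetry, World Scientific, 2001.

\bibitem[Ko]{kollar} J. Koll\'ar, {\it Rational Curves on Algebraic Varieties},
Springer, 1996.

\bibitem[LP]{lepotier} J. Le Potier, {\it Faisceaux semi-stables de dimension $1$
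sur le plan projectif}, Rev. Roumaine Math. Pures Appl. {\bf 38} (1993).

\bibitem[No]{nthree} S. Nollet, {\it The Hilbert schemes of degree three curves},
Ann. Sci. \'Ecole Norm. Sup. {\bf 30} (1997).

\bibitem[NS]{ns} S. Nollet and E. Schlesinger, {\it Hilbert schemes of degree
four curves}, Compositio Math. {\bf 139} (2003).

\bibitem[Seo]{seong} S.-H. Seong, {\it The Hilbert scheme of the Grassmannian is
not connected}, Comm. Algebra {\bf 48} (2020).

\bibitem[Ser]{serre} J.-P. Serre, {\it On the fundamental group of a unirational
variety}, J. London Math. Soc. {\bf 34} (1959).

\bibitem[Si]{simpson} C. Simpson, {\it Moduli of representations of the
fundamental group of a smooth projective variety I}, Publ. Math. IHES {\bf 79}
(1994).

\bibitem[Sm]{smale} S. Smale, {\it A Vietoris mapping theorem for homotopy},
Proc. Amer. Math. Soc. {\bf 8} (1957).

\end{thebibliography}

\end{document}
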